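\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\hil}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The extended Schr\"odinger-Benjamin-Ono system]{A short proof of local well-posedness for the extended Schr\"odinger-Benjamin-Ono system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Linares, Mendez and Pilod that the system
\[
i\dt u+\dx^2u=uv+\beta|u|^2u,\qquad \dt v-\hil\dx^2v+\rho v\dx v=\dx(|u|^2),
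\]
where $\beta,\rho\in\R$, is locally well-posed in $H^{s+\frac12}(\R)\times H^s(\R)$ for $s>\frac54$. Replacing $v$ by $v+(1+|\dx|)^{-1}|u|^2$ makes the coupling skew-symmetric to leading order, for data of any size. One estimate for differences in $H^{\frac12}\times L^2$ then yields the a priori bounds for every $s$, uniqueness and continuous dependence. Apart from elementary facts on Sobolev spaces, the only result we quote is the $L^4_tL^\infty_x$ Strichartz estimate for the free Schr\"odinger equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system}
This note concerns the initial value problem (IVP)
\begin{equation}\label{sbo}
\begin{cases}
i\dt u+\dx^2u=uv+\beta|u|^2u,\qquad x\in\R,\ t>0,\\
\dt v-\hil\dx^2v+\rho v\dx v=\dx(|u|^2),\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),
\end{cases}
\end{equation}
for a complex short wave $u$ and a real long wave $v$. Here $\beta,\rho\in\R$, and $\hil$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, so that $D:=\hil\dx$ has symbol $|\xi|$. Systems of this type with $\beta=\rho=0$ were derived by Funakoshi and Oikawa \cite{FO} to describe the interaction of surface and internal waves. For $\rho\ne0$, \eqref{sbo} is known as the \emph{extended Schr\"odinger-Benjamin-Ono system}. Its Hamiltonian is
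\begin{equation}\label{ham}
\int_\R\Big(|\dx u|^2+\frac12(D^{\frac12}v)^2+v|u|^2+\frac\beta2|u|^4-\frac\rho6v^3\Big)\,dx .
\end{equation}

\subsection{Well-posedness results}
When $\beta=\rho=0$ the problem can be solved by contraction in Bourgain spaces; see Bekiranov, Ogawa and Ponce \cite{BOP} and Pecher \cite{P}. When $\rho\ne0$, setting $u=0$ gives the Benjamin-Ono equation, for which Picard iteration fails in every $H^s(\R)$ by the work of Molinet, Saut and Tzvetkov \cite{MST}.

The first result for $\rho\neq0$ is due to Linares, Mendez and Pilod \cite{LMP}, who proved local well-posedness in $H^{s+\frac12}\times H^s$ for $s>\frac54$. They estimate three modified energies, in the spirit of Kwon \cite{Kw}, by means of fractional Leibniz and Kato-Ponce inequalities. They combine these estimates with a rescaling to small data, a refined Strichartz estimate, parabolic regularization and the Bona-Smith argument \cite{BS}. Dai and Forlano \cite{DF} have since reached $s\ge0$, using Tao's gauge transform \cite{T}, bilinear Strichartz estimates and $U^2$--$V^2$ spaces.

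Our purpose is to give a much shorter proof of the theorem of \cite{LMP}. We do not recover the range $0\le s\le\frac54$ of \cite{DF}.

\begin{thm}\label{main}
Let $s>\frac54$, $\beta,\rho\in\R$ and $(u_0,v_0)\in H^{s+\frac12}(\R)\times H^s(\R)$. There is a time $T>0$, which is a non-increasing function of $\|(u_0,v_0)\|_{H^{s+\frac12}\times H^s}$, such that the IVP \eqref{sbo} has exactly one solution
\begin{equation}\label{class1}
(u,v)\in C\big([0,T]:H^{s+\frac12}(\R)\times H^s(\R)\big).
\end{equation}
This solution satisfies
\begin{equation}\label{class2}
\dx v\in L^4\big((0,T):L^\infty(\R)\big)\subset L^1\big((0,T):L^\infty(\R)\big).
\end{equation}
All data in some neighborhood $\mathcal U$ of $(u_0,v_0)$ have solutions on the same interval $[0,T]$, and the flow map is continuous from $\mathcal U$ into the space in \eqref{class1}.
\end{thm}

The proof rests on two observations. The first concerns the coupling terms $uv$ and $\dx(|u|^2)$, each of which loses half a derivative. The terms $\frac12(D^{\frac12}v)^2+v|u|^2$ in \eqref{ham} suggest completing the square, so we take
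\begin{equation}\label{q}
q=v+(1+D)^{-1}(|u|^2)
\end{equation}
as a new unknown. This substitution is invertible for data of any size, and in the variables $(u,q)$ the two losses cancel in the ordinary Sobolev energy. The cancellation is the one found in \cite{LMP}: the correction term used there is, to leading order, the cross term in $\frac12\|D^sq\|_{L^2}^2$. Building it into the unknown allows us to compute it only once. The substitution is analogous to the unknown $n+|E|^2$ used by Schochet and Weinstein \cite{SW} to symmetrize the Zakharov system.

The second observation is that no energy computation is needed at the level $H^{s+\frac12}\times H^s$. We prove an estimate for differences in $H^{\frac12}\times L^2$ which allows a high-frequency cutoff to be inserted (Proposition \ref{diff}). Applied to a function and its own low-frequency part, it bounds the growth of each frequency tail by the preceding tail. This gives the a priori bound and the uniform smallness of high frequencies together, and Galerkin approximations then converge in the full norm. The argument is an elementary relative of the frequency envelope method; see \cite{T}, and \cite{ABITZ} for an abstract version. Finally, as in \cite{LMP}, we control $\dx v$ in $L^1_TL^\infty_x$ by the short-time Strichartz argument of Koch and Tzvetkov \cite{KT} and Kenig and Koenig \cite{KK}, whose proof we include. Only this step requires $s>\frac54$ rather than $s>1$.

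Section \ref{sec:comm} contains two elementary commutator bounds. The change of unknown and the energy estimates are in Section \ref{sec:energy}, and Theorem \ref{main} is proved in Section \ref{sec:proof}.

\subsection*{Notation}
\begin{itemize}
\item We fix $s>\frac54$, $\beta$ and $\rho$. Constants implicit in $\lesssim$ and $\sim$ may depend on them. A constant $C_R$ may also depend on $R$, is non-decreasing in $R$, and may change from line to line.

\item We set $\Lambda=1+D$ and $\|f\|_{H^\sigma}=\|\Lambda^\sigma f\|_{L^2}$. We use freely that $H^\sigma$ is an algebra embedded in $L^\infty$ for $\sigma>\frac12$, and that multiplication is bounded from $H^1\times H^\sigma$ to $H^\sigma$ for $|\sigma|\le1$.

\item We write $X^\sigma=H^{\sigma+\frac12}(\R;\mathbb C)\times H^\sigma(\R;\R)$. On $X^0$ we use the real inner product
\[
\langle(u,q),(u',q')\rangle=2\re\int_\R\Lambda^{\frac12}u\;\overline{\Lambda^{\frac12}u'}\,dx+\int_\R qq'\,dx ,
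\]
and $\|U\|_\sigma^2=\langle\Lambda^\sigma U,\Lambda^\sigma U\rangle$. Fourier multipliers with real even symbols act componentwise and are symmetric for this inner product.

\item Fix an even $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $\operatorname{supp}\chi\subset[-2,2]$. For $j\in\mathbb Z$ let
\[
S_j=\begin{cases}\chi(8^{-j}D),&j\ge1,\\ 0,&j\le0,\end{cases}\qquad\qquad P_j=I-S_j .
\]
The symbol $p_j$ of $P_j$ takes values in $[0,1]$, and $P_j=I$ for $j\le0$. For $j\ge1$, $S_j$ is convolution with $k_j(x)=8^jk(8^jx)$, where $k$ is a real even Schwartz function. We put $k_j=0$ for $j\le0$.
\end{itemize}

\section{Commutator estimates}\label{sec:comm}

\begin{lem}\label{comm}
Let $a\in H^{s+\frac12}$ and $w\in H^1$, and let $b,z\in H^1$ be real-valued. Uniformly in $j\in\mathbb Z$,
\begin{align}
\big\|[P_j\Lambda,a]w\big\|_{L^2}&\lesssim\|a\|_{H^{s+\frac12}}\|w\|_{L^2},\label{comm1}\\
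\Big|\int_\R\dx(bz)\,P_jz\,dx\Big|&\lesssim\|\dx b\|_{L^\infty}\|z\|_{L^2}^2.\label{comm2}
\end{align}
\end{lem}

\begin{proof}
The symbols $p_j(\xi)(1+|\xi|)$ are Lipschitz uniformly in $j$. Hence the Fourier transform of the commutator is bounded pointwise by a constant times $|\xi\widehat a|*|\widehat w|$. Since $s>1$, we have $\|\xi\widehat a\|_{L^1}\lesssim\|a\|_{H^{s+\frac12}}$, and Young's inequality gives \eqref{comm1}.

Next, write $P_jz=z-k_j*z$, integrate by parts and use that $k_j'$ is odd:
\begin{align*}
\int\dx(bz)P_jz\,dx&=\frac12\int(\dx b)z^2\,dx+\int bz\,(k_j'*z)\,dx\\
&=\frac12\int(\dx b)z^2\,dx+\frac12\iint\big(b(x)-b(y)\big)k_j'(x-y)z(x)z(y)\,dx\,dy .
\end{align*}
Now \eqref{comm2} follows from $|b(x)-b(y)|\le\|\dx b\|_{L^\infty}|x-y|$ and $\|xk_j'\|_{L^1}\le\|xk'\|_{L^1}$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\subsection{The change of unknown}
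Given $U=(u,q)\in X^s$, we always write
\[
m=\Lambda^{-1}(|u|^2),\qquad v=q-m,
\]
in agreement with \eqref{q}. By the algebra property, $(u,v)\mapsto(u,q)$ is a homeomorphism of $X^s$, and both it and its inverse preserve bounded sets. Moreover,
\begin{equation}\label{vq}
\|\dx v-\dx q\|_{L^\infty}\lesssim\|m\|_{H^2}\lesssim\|u\|_{H^1}^2 .
\end{equation}
Define $LU=(i\dx^2u,\ \hil\dx^2q)$ and
\begin{equation}\label{N}
\cN(U)=\Big(-iuv-i\beta|u|^2u,\ \ \dx\big[m-\tfrac\rho2v^2-2\Lambda^{-1}\im(\bar u\,\dx u)\big]\Big).
\end{equation}
The group $e^{tL}$ is unitary on each $X^\sigma$. Since $H^s$ and $H^{s-\frac12}$ are algebras,
\begin{equation}\label{Nmap}
\cN:X^s\to X^{s-1}\quad\text{is bounded and Lipschitz on bounded sets.}
\end{equation}

\begin{lem}\label{equiv}
A pair $(u,v)\in C([0,T]:X^s)$ solves the equations in \eqref{sbo} if and only if $U=(u,q)$ solves
\begin{equation}\label{sys}
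\dt U=LU+\cN(U).
\end{equation}
\end{lem}

\begin{proof}
The two systems have the same first equation. It implies $u\in C([0,T]:H^1)\cap C^1([0,T]:H^{-1})$, so the product rule applies and gives
\[
\dt m=2\Lambda^{-1}\re(\bar u\,\dt u)=-2\Lambda^{-1}\dx\im(\bar u\,\dx u).
\]
As $|u|^2=m+Dm$, the second equation in \eqref{sbo} reads
\[
\dt v=\dx\big[Dv+|u|^2-\tfrac\rho2v^2\big]=\dx\big[Dq+m-\tfrac\rho2v^2\big].
\]
Adding the identity for $\dt m$ gives the second equation in \eqref{sys}, and this step is reversible.
\end{proof}

\subsection{The estimate for differences}

\begin{prop}\label{diff}
Let $U_1=(u_1,q_1)$ and $U_2=(u_2,q_2)$ satisfy $\|U_1\|_s,\|U_2\|_s\le R$, and let $W=U_1-U_2$. For all $j\in\mathbb Z$,
\begin{equation}\label{diff1}
\big|\big\langle P_j\big(\cN(U_1)-\cN(U_2)\big),W\big\rangle\big|
\le C_R\big(1+\|\dx q_1\|_{L^\infty}+\|\dx q_2\|_{L^\infty}\big)\|W\|_0^2 .
\end{equation}
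\end{prop}

\begin{proof}
Write $W=(w,z)$ and
\[
a=\tfrac12(u_1+u_2),\qquad b=\tfrac12(v_1+v_2),\qquad \mu=m_1-m_2=2\Lambda^{-1}\re(\bar aw).
\]
Then $v_1-v_2=z-\mu$, and
\begin{gather*}
u_1v_1-u_2v_2=a(z-\mu)+bw,\qquad \tfrac12(v_1^2-v_2^2)=b(z-\mu),\\
\im(\bar u_1\dx u_1-\bar u_2\dx u_2)=\im(\bar a\,\dx w+\bar w\,\dx a)=\dx\im(\bar aw)-2\im(w\,\dx\bar a).
\end{gather*}
Since $-\Lambda^{-1}\dx^2=\Lambda-2+\Lambda^{-1}$, we obtain
\begin{equation}\label{split}
\cN(U_1)-\cN(U_2)=\big(-iaz,\ 2\Lambda\im(\bar aw)\big)-\big(0,\ \rho\,\dx(bz)\big)+(f,g),
\end{equation}
where
\begin{align*}
f&=i(a\mu-bw)-i\beta\big((|u_1|^2+|u_2|^2)w+u_1u_2\bar w\big),\\
g&=\dx(\mu+\rho b\mu)+4\Lambda^{-1}\dx\im(w\,\dx\bar a)+(2\Lambda^{-1}-4)\im(\bar aw).
\end{align*}
We estimate the contributions of the three terms in \eqref{split} to \eqref{diff1}.

The first term is the coupling. Because $z$ is real, it contributes
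\[
2\re\int(-iaz)\,\overline{P_j\Lambda w}\,dx+2\int z\,P_j\Lambda\im(\bar aw)\,dx
=2\im\int z\,[P_j\Lambda,\bar a]w\,dx,
\]
which is at most $C_R\|z\|_{L^2}\|w\|_{L^2}$ in absolute value, by \eqref{comm1}.

By \eqref{comm2} and \eqref{vq}, the contribution of the second term is bounded by the right-hand side of \eqref{diff1}.

For the last term, the norms of $u_1,u_2,a,b$ in $H^1$ and of $\dx a$ in $L^\infty$ are at most $C_R$. In particular $\|\mu\|_{H^1}\le C_R\|w\|_{L^2}$. As $\Lambda^{-1}\dx$ is bounded on $L^2$, it follows that
\[
\|f\|_{H^{\frac12}}+\|g\|_{L^2}\le C_R\|w\|_{H^{\frac12}},
\]
and we conclude by the Cauchy-Schwarz inequality.
\end{proof}

\subsection{The estimate for frequency tails}

\begin{prop}\label{tail}
Let $U=(u,q)$ satisfy $\|U\|_s\le R$. For all $j\in\mathbb Z$,
\begin{equation}\label{tail1}
|\langle P_j\cN(U),U\rangle|\le C_R\big(1+\|\dx q\|_{L^\infty}\big)\langle P_{j-1}U,U\rangle .
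\end{equation}
\end{prop}

\begin{proof}
Let $V=S_{j-1}U$. We claim that $P_jV=P_j\cN(V)=0$. If $j\le1$, then $V=0$ and the claim is clear. If $j\ge2$, the Fourier transform of $V$ is supported in $|\xi|\le2\cdot8^{j-1}$. Each term of $\cN$ is built from Fourier multipliers and at most four factors $u,\bar u,q$. Hence the Fourier transform of $\cN(V)$ is supported in $|\xi|\le8^j$, where $p_j$ vanishes. This proves the claim, and therefore
\[
\langle P_j\cN(U),U\rangle=\big\langle P_j\big(\cN(U)-\cN(V)\big),U-V\big\rangle .
\]
We now apply Proposition \ref{diff}, noting that $\|V\|_s\le R$, that $\|\dx S_{j-1}q\|_{L^\infty}\le\|k\|_{L^1}\|\dx q\|_{L^\infty}$, and that $\|U-V\|_0^2=\|P_{j-1}U\|_0^2\le\langle P_{j-1}U,U\rangle$.
\end{proof}

To sum these inequalities we introduce the nonnegative quadratic forms
\[
E_J(U)=\sum_{j\ge J}8^{2sj}\langle P_jU,U\rangle,\qquad J\ge-1 .
\]
For $j\ge1$, $p_j(\xi)$ equals $0$ if $|\xi|\le8^j$ and $1$ if $|\xi|\ge2\cdot8^j$, while $p_0=p_{-1}=1$. Thus $\sum_{j\ge0}8^{2sj}p_j(\xi)\sim(1+|\xi|)^{2s}$, and there is $\kappa\ge1$ such that
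\begin{equation}\label{E0}
\kappa^{-1}\|U\|_s^2\le E_0(U)\le\kappa\|U\|_s^2,\qquad E_{-1}(U)\le2E_0(U).
\end{equation}
Splitting the sum defining $E_0$ at $j=J$ gives
\begin{equation}\label{EJ}
\|U\|_s\lesssim8^{sJ}\|U\|_0+E_J(U)^{\frac12},\qquad J\ge0 .
\end{equation}
The functions $E_J$ are continuous on $X^s$ and decrease pointwise to $0$ as $J\to\infty$. By Dini's theorem, the convergence is uniform on compact sets.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The short-time Strichartz estimate}
We use the classical bound $\|e^{it\dx^2}f\|_{L^4_tL^\infty_x}\lesssim\|f\|_{L^2}$ on $\R\times\R$; see \cite[Theorem 2.3.3]{C}. It also holds for $e^{t\hil\dx^2}$, which coincides with $e^{-it\dx^2}$ on positive frequencies and with $e^{it\dx^2}$ on negative ones. The next lemma is a form of the estimates of \cite{KT,KK}.

\begin{lem}\label{str}
Let $0<T\le1$, and let $q\in C([0,T]:H^s)$ and $F\in C([0,T]:H^{s-1})$ satisfy $\dt q-\hil\dx^2q=F$. Then
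\[
\|\dx q\|_{L^4_TL^\infty_x}\lesssim M:=\|q\|_{L^\infty_TH^s_x}+\|F\|_{L^\infty_TH^{s-1}_x}.
\]
\end{lem}

\begin{proof}
Let $j\ge1$, $N=8^j$ and $\Delta_j=S_j-S_{j-1}$. On the support of the symbol of $\Delta_j$ we have $1+|\xi|\sim N$. Divide $[0,T]$ into $N$ intervals of equal length. On each such interval $I$, the Duhamel formula and the Strichartz bound give
\[
\|\Delta_j\dx q\|_{L^4_IL^\infty_x}\lesssim\|\Delta_j\dx q\|_{L^\infty_IL^2_x}+N^{-1}\|\Delta_j\dx F\|_{L^\infty_IL^2_x}\lesssim N^{1-s}M .
\]
Adding fourth powers, we get $\|\Delta_j\dx q\|_{L^4_TL^\infty_x}\lesssim N^{\frac54-s}M$. This is summable over $j\ge1$ because $s>\frac54$.
\end{proof}

For $n\in\{1,2,\dots\}$ let $\Pi_n$ be the multiplier with symbol $\mathbf 1_{[-n,n]}$, and let $\Pi_\infty=I$. We consider the equations
\begin{equation}\label{gal}
\dt U=LU+\Pi_n\cN(U),\qquad 1\le n\le\infty .
\end{equation}
Suppose that $U=(u,q)\in C([0,T]:X^s)$ solves \eqref{gal}, with $T\le1$ and $\sup_{[0,T]}\|U\|_s\le R$. By \eqref{Nmap}, Lemma \ref{str} and H\"older's inequality, uniformly in $n$,
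\begin{equation}\label{control}
\|\dx q\|_{L^4_TL^\infty_x}\le C_R\qquad\text{and}\qquad\int_0^T\big(1+\|\dx q(t)\|_{L^\infty}\big)\,dt\le C_RT^{\frac34}.
\end{equation}

\subsection{A priori estimates}
For finite $n$, the right-hand side of \eqref{gal} is Lipschitz on bounded subsets of the Hilbert space $\Pi_nX^s$, so \eqref{gal} is an ordinary differential equation there. Given $\Phi\in X^s$, let $U^n_\Phi$ be the maximal solution with $U^n_\Phi(0)=\Pi_n\Phi$. It can be continued as long as it stays bounded.

\begin{lem}\label{apriori}
Let $r>0$ and $R=2\kappa r$. There is $T_r\in(0,1]$, non-increasing in $r$, with the following property. If $\|\Phi\|_s\le r$ and $n<\infty$, then $U=U^n_\Phi$ exists on $[0,T_r]$, satisfies $\sup_{[0,T_r]}\|U\|_s\le R$, and
\begin{equation}\label{rec}
\sup_{[0,T_r]}E_J(U)\le E_J(\Phi)+\frac14\sup_{[0,T_r]}E_{J-1}(U),\qquad J\ge0 .
\end{equation}
\end{lem}

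\begin{proof}
Suppose that $\|U\|_s\le R$ on $[0,T]$, where $T\le1$. The operator $L$ is skew-symmetric, $\Pi_n$ is symmetric, both commute with $P_j$, and $\Pi_nU=U$. Hence Proposition \ref{tail} gives
\[
\frac d{dt}E_J(U)=2\sum_{j\ge J}8^{2sj}\langle P_j\cN(U),U\rangle\le C_R\big(1+\|\dx q\|_{L^\infty}\big)E_{J-1}(U).
\]
The sum has only finitely many nonzero terms. Integrating and using \eqref{control}, we find
\[
\sup_{[0,T]}E_J(U)\le E_J(\Phi)+C_RT^{\frac34}\sup_{[0,T]}E_{J-1}(U).
\]
With this last constant $C_R$, set $T_r=\min\{1,(4C_R)^{-\frac43}\}$. If $T\le T_r$, we obtain \eqref{rec} on $[0,T]$. For $J=0$, together with \eqref{E0}, it yields $\sup_{[0,T]}E_0(U)\le2E_0(\Phi)$, so that
\[
\sup_{[0,T]}\|U\|_s^2\le2\kappa^2r^2<R^2 .
\]
Since $\|U(0)\|_s<R$, continuity shows that $\|U\|_s$ cannot reach the value $R$ in $[0,T_r]$. Thus $U$ exists on this interval, and we may take $T=T_r$.
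\end{proof}

\subsection{Uniqueness and Lipschitz bounds in $H^{\frac12}\times L^2$}

\begin{lem}\label{lip}
Let $T\le1$ and $1\le n_1\le n_2\le\infty$. For $\ell=1,2$, let $U_\ell\in C([0,T]:X^s)$ solve \eqref{gal} with $n=n_\ell$, and assume $\sup_{[0,T]}\|U_\ell\|_s\le R$. Then, with the convention $\infty^{1-s}=0$,
\[
\sup_{[0,T]}\|U_1-U_2\|_0\le C_R\big(\|U_1(0)-U_2(0)\|_0+n_1^{1-s}\big).
\]
\end{lem}

\begin{proof}
Let $W=U_1-U_2$ and $G=\Pi_{n_1}\cN(U_1)-\Pi_{n_2}\cN(U_2)$. By \eqref{Nmap}, $G\in C([0,T]:X^0)$. Hence $e^{-tL}W\in C^1([0,T]:X^0)$ and $\frac d{dt}\|W\|_0^2=2\langle G,W\rangle$. Also by \eqref{Nmap}, $\|(I-\Pi_{n_\ell})\cN(U_\ell)\|_0\le C_Rn_1^{1-s}$ for $\ell=1,2$. Proposition \ref{diff} with $j=0$ therefore gives
\[
\frac d{dt}\|W\|_0^2\le C_R\big(1+\|\dx q_1\|_{L^\infty}+\|\dx q_2\|_{L^\infty}\big)\|W\|_0^2+n_1^{2-2s}.
\]
The lemma follows from Gronwall's inequality and \eqref{control}.
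\end{proof}

Taking $n_1=n_2=\infty$ and using Lemma \ref{equiv}, we obtain uniqueness in the class \eqref{class1}.

\subsection{Existence and continuous dependence}
Let $r$, $R$ and $T=T_r$ be as in Lemma \ref{apriori}, and let $K$ be a compact subset of the ball $B_r=\{\Phi\in X^s:\|\Phi\|_s\le r\}$. For $J\ge0$ put
\[
\varepsilon_J=\sup\big\{E_J(U^n_\Phi(t)):\ \Phi\in K,\ n<\infty,\ 0\le t\le T\big\}\le\kappa R^2 .
\]
This sequence is non-increasing, and \eqref{rec} gives $\varepsilon_J\le\sup_KE_J+\frac14\varepsilon_{J-1}$ for $J\ge1$. Since $\sup_KE_J\to0$, the limit $\varepsilon$ of the sequence satisfies $\varepsilon\le\frac14\varepsilon$. Hence $\varepsilon_J\to0$.

Now let $\Phi,\Phi'\in K$ and $n\le n'<\infty$. We have $\|\Pi_n\Phi-\Pi_{n'}\Phi'\|_0\le\|\Phi-\Phi'\|_0+rn^{-s}$, and $E_J^{1/2}$ is a seminorm. So \eqref{EJ} and Lemma \ref{lip} give, for every $J\ge0$,
\begin{equation}\label{final}
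\sup_{[0,T]}\big\|U^n_\Phi-U^{n'}_{\Phi'}\big\|_s\le C_R\,8^{sJ}\big(\|\Phi-\Phi'\|_0+n^{1-s}\big)+C\varepsilon_J^{\frac12},
\end{equation}
where $C$ depends only on $s$.

Take first $\Phi\in B_r$, $K=\{\Phi\}$ and $\Phi'=\Phi$. Choosing $J$ large and then $n$ large in \eqref{final}, we see that $(U^n_\Phi)_n$ is a Cauchy sequence in $C([0,T]:X^s)$. Let $U_\Phi$ be its limit. By \eqref{Nmap}, $\Pi_n\cN(U^n_\Phi)\to\cN(U_\Phi)$ in $C([0,T]:X^0)$. Thus $U_\Phi$ solves \eqref{sys} with $U_\Phi(0)=\Phi$.

Next let $\Phi_\ell\to\Phi$ in $B_r$, and take $K=\{\Phi,\Phi_1,\Phi_2,\dots\}$. We let $n,n'\to\infty$ in \eqref{final} with $\Phi'=\Phi_\ell$, and then $\ell\to\infty$. This gives
\[
\limsup_{\ell\to\infty}\ \sup_{[0,T]}\|U_{\Phi_\ell}-U_\Phi\|_s\le C\varepsilon_J^{\frac12}\qquad\text{for every }J\ge0 .
\]
Hence $\Phi\mapsto U_\Phi$ is continuous from $B_r$ into $C([0,T]:X^s)$.

It remains to return to the unknowns $(u,v)$. Let $\mathcal U$ be the open ball of $X^s$ with center $0$ and radius $1+\|(u_0,v_0)\|_s$. The substitution \eqref{q} maps $\mathcal U$ into $B_r$, where $r=c(1+\|(u_0,v_0)\|_s)^2$ and $c$ depends only on $s$. The time $T=T_r$ is then a non-increasing function of $\|(u_0,v_0)\|_s$. The substitution is a homeomorphism of $X^s$, and its inverse is Lipschitz on bounded sets. By Lemma \ref{equiv}, every datum in $\mathcal U$ therefore has a solution of \eqref{sbo} in the class \eqref{class1}, and this solution depends continuously on the datum. Finally, \eqref{class2} follows from \eqref{control} and \eqref{vq}. This proves Theorem \ref{main}. \qed

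\end{document}
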